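\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\title{Gauge-invariant prompt photon and heavy quark production with exact off-shell parton kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The ${\cal O}(\alpha\alpha_s^2)$ amplitudes of $g^*g^*\to\gamma Q\bar Q$, $q^*\bar q^*\to\gamma Q\bar Q$ and $q^*Q^*\to\gamma qQ$ are constructed without the small-$x$ approximation for the incoming partons. Both partons keep all four momentum components, the heavy quark keeps its mass and virtuality, and the quark spin density matrices follow exactly from the last splitting. The amplitudes are gauge invariant and contain the Reggeized and collinear ones as limits. We prove that the resulting cross section for an isolated photon and a heavy quark is finite without a transverse momentum cut on the unobserved light quark. With Reggeized amplitudes the same observable diverges logarithmically, and we calculate the coefficient. All results are analytic; no comparison with data is made.

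\vspace{0.8cm}

\noindent
PACS number(s): 12.38.Bx, 13.85.Qk

\newpage

A prompt photon accompanied by a charm or beauty jet probes both the hard QCD interaction and the heavy flavour content of the proton. This final state has been measured at the Tevatron and the LHC\cite{1} and calculated at next-to-leading order in collinear factorization\cite{2}. Within $k_T$-factorization\cite{3}, Lipatov, Malyshev and Zotov\cite{4} described most of the Tevatron data using the subprocesses
$$
g^*g^*\to\gamma Q\bar Q,\qquad q^*\bar q^*\to\gamma Q\bar Q,\qquad q^*Q\to\gamma qQ. \eqno(1)
$$
They dropped the small light-cone component of the off-shell momenta, replaced the quark density matrix by its small-$x$ limit, and kept the incoming heavy quark on shell. At finite transverse momentum the first two steps require $z\ll1$, where $z$ is the momentum fraction in the last splitting. However, $z>x$, and at the Tevatron $x\simeq2p_T^\gamma/\sqrt s$ is already $0.1$--$0.3$ for $p_T^\gamma=100$--$300$~GeV. In addition, ordinary Feynman diagrams with an off-shell quark violate the photon Ward identity.

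Gauge invariance and exact kinematics have mostly been treated separately. Reggeized partons\cite{5,6}, or equivalently auxiliary partons and Wilson lines\cite{7,8}, give gauge-invariant tree amplitudes. These are available numerically for general processes and analytically at low multiplicity\cite{9}, but they assume that the small light-cone component vanishes. The modified multi-Regge approximation\cite{10} restores this component in the splitting factors and still omits it from the hard process. The $(z,k_T)$-factorization of Watt, Martin and Ryskin\cite{11} has exact kinematics, but replaces the incoming momentum by a collinear one in the numerator of the matrix element. In related phenomenology, the quark-induced channels have been calculated in collinear factorization instead\cite{12}.

The closest earlier work is that of Hautmann, Hentschinski and Jung\cite{13} and Gituliar, Hentschinski and Kutak\cite{14}. They extended the three-point Reggeized-quark vertices to one general off-shell momentum in order to define splitting kernels. The authors of\cite{14} also found a singularity when the emitted parton is parallel to the beam, and proposed to remove it by a cut or a subtraction. Relaxing Regge kinematics while preserving gauge invariance is also the guiding idea of\cite{15}.

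In this note we carry that idea over to all the subprocesses~(1), with two general off-shell momenta and a massive off-shell incoming quark. Eikonal terms are a known device. What is new, to our knowledge, is the set of hard matrix elements valid at any $z$, including the exact quark density matrices, and the proof that they give a finite inclusive cross section where the Reggeized ones do not.

We begin with the kinematics. The incoming momenta are $k_1$ and $k_2$. The photon has momentum $p$ and polarization $\epsilon$, and the outgoing quarks have momenta $p_1$ and $p_2$. We use $v^\pm=v^0\pm v^3$, $v^2=v^+v^--{\mathbf v}_T^2$ and $\hat v=\gamma_\mu v^\mu$. Light quarks are massless. Consider a parton $k$ moving in the plus direction, and let $\ell$ be the vector whose only light-cone component is $\ell^+=k^+$. As in\cite{11}, the parton comes from an on-shell parent $P$ of mass $m_0$, with $P^+=k^+/z$ and ${\mathbf P}_T=0$, which emits an on-shell parton $p'=P-k$ of mass $m'$. Hence
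$$
k^+k^-=z\,m_0^2-{z\over1-z}\left({\mathbf k}_T^2+m'^2\right). \eqno(2)
$$
Thus $k^-\le0$ for a gluon or light quark, and $k^+k^-\le m_Q^2$ for a heavy quark. Formulas for the second parton follow by space inversion, which exchanges $+$ and $-$. Those for antiquarks follow by charge conjugation.

First take a quark line of mass $m$ which enters with momentum $k$, emits bosons with momenta $q_i$ and polarizations $\epsilon_i$, and leaves on shell with momentum $r$. The bosons may be virtual. At most one of them is a gluon, so colour factorizes. For now the incoming spinor $w$ is arbitrary. Put
$$
S(v)={\hat v+m\over v^2-m^2},\qquad \chi=(\hat k-m)w,\qquad a_i={\epsilon_i^-\over q_i^-},\qquad f_i=\epsilon_i-a_iq_i,
$$
and define
$$
L(\epsilon_1)=\bar u(r)\hat f_1w,\qquad
L(\epsilon_1,\epsilon_2)=\bar u(r)\left[\hat f_1S(r+q_1)\hat f_2+(1\leftrightarrow2)\right]w. \eqno(3)
$$
Since $f_i=0$ for $\epsilon_i=q_i$, all Ward identities hold for any $k$, $m$ and $w$. Using $\bar u(r)\hat q_1S(r+q_1)=\bar u(r)$ and $S(k-q_2)\hat q_2w=S(k-q_2)\chi-w$, we can rewrite~(3) as
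$$
\begin{aligned}
L(\epsilon_1)&=\bar u(r)\left[\hat\epsilon_1w-a_1\chi\right],\\
L(\epsilon_1,\epsilon_2)&=\bar u(r)\left[\hat\epsilon_1S(r+q_1)(\hat\epsilon_2w-a_2\chi)+(1\leftrightarrow2)\right]+a_1a_2\,\bar u(r)\chi .
\end{aligned} \eqno(4)
$$
These are the ordinary diagrams plus terms proportional to $\chi$, which describe emission from a Wilson line along $\ell$. If those terms are omitted, as in\cite{4}, the substitution $\epsilon_1\to q_1$ in the second line leaves $\bar u(r)\hat\epsilon_2S(k-q_1)\chi$, which does not vanish off shell.

For a light quark $w_1$ annihilating with an antiquark $\bar w_2$, both ends of the line are off shell. With $b_i=\epsilon_i^+/q_i^+$ we define
$$
\begin{aligned}
K(\epsilon_1)&=\bar w_2\left[\hat\epsilon_1-a_1\hat k_1-b_1\hat k_2\right]w_1,\\
K(\epsilon_1,\epsilon_2)&=\bar w_2\Big[(\hat\epsilon_1-b_1\hat k_2)S(k_1-q_2)(\hat\epsilon_2-a_2\hat k_1)\\
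&\qquad+(\hat\epsilon_2-b_2\hat k_2)S(k_1-q_1)(\hat\epsilon_1-a_1\hat k_1)
+a_1a_2\hat k_1-b_1b_2\hat k_2\Big]w_1 .
\end{aligned} \eqno(5)
$$
The first expression vanishes for $\epsilon_1=q_1=k_1+k_2$. In the second, set $\epsilon_2=q_2$, so that $a_2=b_2=1$, and use $k_1-q_1=q_2-k_2$. The two propagator terms become $-(\hat\epsilon_1-b_1\hat k_2)$ and $\hat\epsilon_1-a_1\hat k_1$, and their sum cancels the last two terms. The other Ward identity follows by symmetry. Nothing was assumed about $k_1^-$, $k_2^+$ or the spinors.

The produced heavy pair has the usual conserved currents
$$
J^\mu=\bar u(p_1)\gamma^\mu v(p_2),\qquad
J^\mu(\epsilon)=\bar u(p_1)\left[\hat\epsilon S(p_1+p)\gamma^\mu+\gamma^\mu S(-p_2-p)\hat\epsilon\right]v(p_2). \eqno(6)
$$
We leave the gluon index open on $L$ and $K$ in the same way. The quark-induced amplitudes are then
$$
{\cal M}(q^*\bar q^*\to\gamma Q\bar Q)=eg^2\,t^c\otimes t^c\left[e_q{K^\mu(\epsilon)\otimes J_\mu\over(p_1+p_2)^2}+e_Q{K^\mu\otimes J_\mu(\epsilon)\over(k_1+k_2)^2}\right], \eqno(7)
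$$
$$
{\cal M}(q^*Q^*\to\gamma qQ)=eg^2\,t^c\otimes t^c\left[e_q{L_q^\mu(\epsilon)\otimes L_{Q\mu}\over(k_2-p_2)^2}+e_Q{L_q^\mu\otimes L_{Q\mu}(\epsilon)\over(k_1-p_1)^2}\right]. \eqno(8)
$$
Here $e_q$ and $e_Q$ are the fractional charges, $L_q$ is the line $k_1\to p_1$, and $L_Q$ is the line $k_2\to p_2$. Every current is conserved, so neither amplitude depends on the gauge of the photon or of the exchanged gluon.

For gluon fusion put $q=k_1+k_2$, and let $t_1$ and $t_2$ be the colour matrices of the gluons. Let $D_{12}$ be the sum of the three ordinary chains $\bar u(p_1)\cdots v(p_2)$ in which $\hat E_1$ stands to the left of $\hat E_2$ and the photon is inserted anywhere. Define $D_{21}$ with the opposite order. We write ${\cal M}=eg^2e_Q\,G(E_1,E_2)$, where
$$
G=t_1t_2D_{12}+t_2t_1D_{21}+C\cdot\left(V-k_1^2X_1+k_2^2X_2\right),\qquad C^\mu={[t_1,t_2]\over q^2}J^\mu(\epsilon), \eqno(9)
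$$
$$
\begin{aligned}
V&=(E_1\cdot E_2)(k_1-k_2)+\left[E_1\cdot(k_1+2k_2)\right]E_2-\left[E_2\cdot(2k_1+k_2)\right]E_1,\\
X_1&=aE_1+{E_1\cdot(E_2-ak_2)\over\ell_1\cdot q}\,\ell_1,\qquad a=E_2^-/k_2^-,\\
X_2&=bE_2+{E_2\cdot(E_1-bk_1)\over\ell_2\cdot q}\,\ell_2,\qquad b=E_1^+/k_1^+ .
\end{aligned} \eqno(10)
$$
As polarizations we take the standard vectors of $k_T$-factorization, projected orthogonally to the full momenta:
$$
E_i=\epsilon_i+c_ik_i,\qquad \epsilon_i={k_{iT}\over|{\mathbf k}_{iT}|},\qquad c_i={|{\mathbf k}_{iT}|\over k_i^2},\qquad E_i\cdot k_i=0. \eqno(11)
$$
The photon Ward identity holds because the photon is attached everywhere on a line with on-shell ends. From~(10) and~(11) we have $q\cdot V=(k_1^2-k_2^2)\,E_1\cdot E_2$ and $q\cdot X_i=E_1\cdot E_2$. The vertex in~(9) is therefore conserved, and the gauge of the $s$-channel gluon drops out.

To check the incoming gluons, regard $G$ as a bilinear function of arbitrary vectors and set $E_1=k_1$. The chains telescope to $D_{12}=-D_{21}=-J(\epsilon)\cdot E_2$. Also $X_2=E_2$ and $V=(q^2-k_2^2)E_2-(k_1\cdot E_2)q-(k_2\cdot E_2)k_1$. Since $C\cdot q=0$,
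$$
G(k_1,E_2)=-C\cdot\left[(k_2\cdot E_2)\,k_1+k_1^2X_1(k_1,E_2)\right]. \eqno(12)
$$
A gauge term in the propagator of gluon 1 adds a multiple of $k_1$ to $E_1$ everywhere except in $k_1^2X_1$, where that propagator is absent. By~(12) and $k_2\cdot E_2=0$, this changes nothing. The same holds for gluon 2, and the product of the two gauge terms is proportional to $C\cdot q=0$.

The poles of $c_i$ also cancel. Apply~(12) and its mirror image to~(11), using $X_1(k_1,k_2)=k_1$. The terms that still contain $c_2$ add up to $-c_2|{\mathbf k}_{1T}|\,C\cdot q=0$, which leaves
$$
G(E_1,E_2)=G(\epsilon_1,\epsilon_2)-C\cdot\Big[|{\mathbf k}_{1T}|X_1(k_1,\epsilon_2)-|{\mathbf k}_{2T}|X_2(\epsilon_1,k_2)\Big]. \eqno(13)
$$

Next we fix the incoming spinors. Following\cite{4,16}, we regard the off-shell quark as an internal line of a diagram that includes the last splitting, but we evaluate that splitting exactly. The quaternionic representation of the Dirac algebra makes the calculation short:
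$$
\hat v=\begin{pmatrix}{\sf v}&v^+\\ v^-&-{\sf v}\end{pmatrix},\qquad {\sf v}=-i(v_x\sigma_1+v_y\sigma_2),\qquad {\sf v}^2=-{\mathbf v}_T^2 . \eqno(14)
$$
Real combinations of products of the matrices ${\sf v}$ are quaternions. They have the real scalar product $\langle X,Y\rangle={1\over2}{\rm tr}\,XY^\dagger$, and $XX^\dagger=|X|^2$, $|XY|=|X||Y|$. A column of two quaternions represents both spin states of a spinor. In particular,
$$
u(P)={1\over\sqrt{P^+}}\begin{pmatrix}P^+\\ m\end{pmatrix},\quad
v(r)={1\over\sqrt{r^+}}\begin{pmatrix}r^+\\ -{\sf r}-m\end{pmatrix},\quad
\bar u(r)={(r^-,\ m-{\sf r})\over\sqrt{r^-}} . \eqno(15)
$$

The on-shell gluon in the splitting has two polarizations $\varepsilon_n$ with $\varepsilon_n^+=0$, labelled by orthogonal transverse unit vectors ${\mathbf n}$. For $q\to q^*g$ the spinor is proportional to $(\hat k+m)\hat\varepsilon_nu(P)$, with $\varepsilon_n^-=-2\,{\mathbf n}\cdot{\mathbf k}_T/p'^+$. For $g\to q^*\bar q$ it is proportional to $(\hat k+m)\hat\varepsilon_nv(p')$, with $\varepsilon_n^-=0$. Multiplying out with the help of~(2) and normalizing, we obtain
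$$
w_n=\begin{pmatrix}w_\uparrow\\ w_\downarrow\end{pmatrix}=\sqrt{k^+\over N}\begin{pmatrix}A_n\\ zB_n/k^+\end{pmatrix},\qquad N=\sum_n|A_n|^2,\qquad \rho=\sum_nw_n\bar w_n . \eqno(16)
$$
Put $M^2={\mathbf k}_T^2+m^2$ and $\xi=2\,{\mathbf n}\cdot{\mathbf k}_T/(1-z)$. A quark parent gives
$$
\begin{gathered}
A_n={\sf kn}-z\xi+(1-z)m\,{\sf n},\qquad B_n=\xi({\sf k}-m)-{{\mathbf k}_T^2\over1-z}\,{\sf n}+m\,{\sf kn},\\
N={2\left[(1+z^2){\mathbf k}_T^2+(1-z)^4m^2\right]\over(1-z)^2},
\end{gathered} \eqno(17)
$$
and a gluon parent gives
$$
\begin{gathered}
A_n=(1-z)\,{\sf kn}-z\,{\sf nk}+m\,{\sf n},\qquad B_n=({\sf k}-m)\,{\sf n}\,({\sf k}-m)-M^2{\sf n},\\
N=2\left[\left(z^2+(1-z)^2\right){\mathbf k}_T^2+m^2\right].
\end{gathered} \eqno(18)
$$
The values of $N$ follow by choosing ${\mathbf n}$ parallel and perpendicular to ${\mathbf k}_T$. At $m=0$ they display the numerators of the DGLAP kernels $P_{qq}$ and $P_{qg}$, which belong to the parton density.

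In~(17) we have $|B_n|\le|{\mathbf k}_T|(|{\mathbf k}_T|+3m)/(1-z)$. In~(18) we have $|B_n|\le2M^2$ and $N\ge M^2$. In both cases, therefore,
$$
\sum_n|w_\uparrow|^2=k^+,\qquad \sum_n|w_\downarrow|^2\le{10\,z^2M^2\over k^+},\qquad 0<z<1. \eqno(19)
$$
The density matrix $\rho=\hat\ell$ used in\cite{4} results from discarding $w_\downarrow$.

The spin sums now need no Dirac traces. For real photon polarizations every current in~(7) and~(8) is a quaternion. Write either square bracket as $\sum_{i=q,Q}e_i\,U_i^\mu\otimes H_{i\mu}/s_i$, where $s_i$ is the gluon virtuality. The colour average is $2/9$, and the spin average $1/4$ cancels the factors of 2 from the two $2\times2$ traces. Thus
$$
|\bar{\cal M}|^2={2\over9}\,e^2g^4\sum_{\epsilon,n_1,n_2}\ \sum_{i,j=q,Q}{e_ie_j\over s_is_j}\,\langle U_i^\mu,U_j^\nu\rangle\,\langle H_{i\mu},H_{j\nu}\rangle . \eqno(20)
$$
This is a sum of squared norms over the two physical photon states, so it is non-negative. By the Ward identities it equals the covariant sum with $-g^{\mu\nu}$.

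Three known schemes are limits of these expressions, taken at generic final momenta.
\begin{itemize}
\item For $z\to0$ at fixed $k^+$ and ${\mathbf k}_T$, equations (2), (11) and~(19) give $k^-\to0$, $E\to-\ell/|{\mathbf k}_T|$ and $\rho\to\hat\ell$. Then (4) and~(5) become the Reggeized-quark vertices\cite{5,7}, and the vertex in~(9) becomes the Lipatov vertex\cite{6}.
\item If ${\mathbf k}_T$ and the masses in the splitting tend to zero at fixed $z$, then $k\to\ell$, $\rho\to\hat\ell$ and $\chi\to0$. By (4), (5) and~(13), the collinear matrix elements are recovered, after azimuthal averaging in the case of gluons.
\item If the heavy quark is instead given $k^2=m_Q^2$ and $w=u(k)$, then $\chi=0$ and its line is the massive on-shell one of\cite{4}.
\end{itemize}

The hard cross section now depends on $z$ and on the type of parent. We therefore use the convolution of\cite{11},
$$
\sigma=\sum\int\hat\sigma\prod_{l=1,2}F_{i_lj_l}(x_l,z_l,{\mathbf k}_{lT}^2)\,dx_l\,dz_l\,d{\mathbf k}_{lT}^2{d\phi_l\over2\pi},\qquad
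\hat\sigma={1\over2k_1^+k_2^-}\int|\bar{\cal M}|^2d\Phi_3 . \eqno(21)
$$
The sum runs over partons $i_l$ and parents $j_l$, and $d\Phi_3$ is the phase space for the exact total momentum $k_1+k_2$. The density is the integrand of the Kimber--Martin--Ryskin formula\cite{11,17}:
$$
F_{ij}=T_i({\mathbf k}_T^2,\mu^2)\,{\alpha_s({\mathbf k}_T^2)\over2\pi{\mathbf k}_T^2}\,{P_{ij}(z)\over z}\,f_j\!\left({x\over z},{\mathbf k}_T^2\right)\Theta_{ij},\qquad x<z<1. \eqno(22)
$$
Here $T_i\le1$ is the Sudakov factor, $f_j$ is the collinear density, and $\Theta_{ij}$ imposes $z<\mu/(\mu+|{\mathbf k}_T|)$ when the emitted parton is a gluon. Below $|{\mathbf k}_T|\simeq1$~GeV we allow any bounded continuation of $F_{ij}$.

We can now state the two results on the cross section. Let $m_Q>0$ and $p_T^\gamma\ge p_0>0$. In subprocess~(8), require a separation $\Delta R\ge R_0>0$ between the photon and the light quark, and leave that quark otherwise unrestricted. The usual transverse momentum and rapidity cuts on the photon and heavy quark may be added. Let $\Lambda$ bound the components of $k_1$ and $k_2$; in~(21) energy conservation provides such a bound. We write $X\lesssim Y$ if $X/Y$ is bounded by a constant depending only on $\Lambda$, $p_0$, $R_0$, $m_Q$ and the couplings.

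{\sl (A) The partonic cross sections for gluon fusion and annihilation are bounded. For scattering, with the light quark taken as parton 1,}
$$
\hat\sigma(q^*Q^*\to\gamma qQ)\lesssim1+\ln\left(1+{\Lambda\over\kappa}\right),\qquad
\kappa=-k_1^-={z_1{\mathbf k}_{1T}^2\over(1-z_1)k_1^+}. \eqno(23)
$$
{\sl The hadronic cross section~(21) is finite.}

{\sl (B) For $z_1\to0$, with $k_1^+$, ${\mathbf k}_{1T}\ne0$ and parton 2 fixed,}
$$
\hat\sigma(q^*Q^*\to\gamma qQ)={\alpha_sC_F\over\pi}\ln{1\over z_1}\int\limits_0^1{dy\over y}\,\hat\sigma_{gQ}(y)+o\!\left(\ln{1\over z_1}\right). \eqno(24)
$$
{\sl Here $C_F=4/3$, and $\hat\sigma_{gQ}(y)$ is the $g^*Q^*\to\gamma Q$ cross section obtained from~(3) for a gluon of momentum $y\ell_1+k_{1T}$ and polarization $y\ell_1/|{\mathbf k}_{1T}|$. At $z_1=0$, that is for a Reggeized light quark, the cross section is infinite whenever this Compton process contributes within the cuts.}

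To prove (A), note first that the photon and each heavy quark have bounded energy and a transverse mass bounded from below. Their plus and minus components are therefore $\gtrsim1$. The scalar product of $p$ with an outgoing heavy quark momentum is also $\gtrsim1$.

In fusion and annihilation, $k_1^-\le0$ and $k_2^+\le0$. Divide the final particles into two non-empty groups with total momenta $p_I$ and $p_{II}$. Then
$$
(k_1-p_I)^2\le(p_{II}^+-k_2^+)(k_1^--p_I^-)\le-p_{II}^+\,p_I^- .
$$
The virtuality of the $s$-channel gluon is at least $4m_Q^2$. Each eikonal denominator is bounded below by a light-cone component of a final particle. So no denominator in~(7) or~(13) can become small. The spinors are bounded by~(19), and hence so are both cross sections.

For scattering write $r=p_1$, $k=k_1$ and $z=z_1$. Momentum conservation gives $k_2^-=p_2^-+p^-+r^-+\kappa$, and~(2) gives $k_2^+\le m_Q^2/k_2^-$. Therefore
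$$
d\equiv p_2^+-k_2^+\ge{m_Q^2\over p_2^-}-{m_Q^2\over k_2^-}\ge{m_Q^2\,p^-\over(k_2^-)^2}\gtrsim1 . \eqno(25)
$$
Since $k^+=d+p^++r^+$, it follows that
$$
-(k_2-p_2)^2\ge d\,p^-,\qquad -(k-p)^2\ge d\,p^-,\qquad m_Q^2-(k_2-p)^2\ge m_Q^2\,p^-/k_2^- .
$$
The eikonal denominators on the heavy line have magnitudes $p^+$, $d$ or $d+p^+$, so both heavy currents are bounded. In the $e_q$ term of~(8), the eikonal denominators on the light line are at least $p^-$ in magnitude. The only small denominator in that term is $2r\cdot p$, which is $\gtrsim r^0$ by isolation. Because $|\bar u(r)|^2=2r^0$, the square of the $e_q$ term is $\lesssim1/r^0$.

In the $e_Q$ term the gluon carries $q=k-r$, with $q^+=d+p^+\gtrsim1$ and
$$
\tau\equiv-q^2=q^+(r^-+\kappa)+{\mathbf q}_T^2 .
$$
Thus $r^-+\kappa$, ${\mathbf q}_T^2$ and ${\mathbf r}_T^2=r^+r^-$ are all $\lesssim\tau$, and so is ${\mathbf k}_T^2$.

Let $H^\mu$ be one of the four real components of the quaternion $L_Q^\mu(\epsilon)$. It is bounded and satisfies $q\cdot H=0$. By gauge invariance of the light line, we may replace it by $h=H-qH^+/q^+$, which has $h^+=0$. Evaluating $q\cdot h$ in two ways gives
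$$
{1\over2}q^+h^--{\mathbf q}_T\cdot{\mathbf h}_T=\tau H^+/q^+ ,
$$
so $|h^-|\lesssim\sqrt\tau$. From (4), (14) and~(15),
$$
\begin{aligned}
L_q(h)={}&\sqrt{r^-}\,{\sf h}w_\uparrow-{{\sf r}\over\sqrt{r^-}}\left(h^-w_\uparrow-{\sf h}w_\downarrow\right)\\
&+{h^-\over r^-+\kappa}\left[\sqrt{r^-}\left({\sf k}w_\uparrow+k^+w_\downarrow\right)+{{\sf r}\over\sqrt{r^-}}\left(\kappa w_\uparrow+{\sf k}w_\downarrow\right)\right].
\end{aligned} \eqno(26)
$$
We have $|{\sf r}|/\sqrt{r^-}=\sqrt{r^+}\lesssim1$. By~(19), $|w_\downarrow|\lesssim z|{\mathbf k}_T|$, and hence $|{\sf k}w_\downarrow|\lesssim\kappa$. The first line of~(26) is therefore $\lesssim\sqrt\tau$, and the square bracket is $\lesssim\sqrt{r^-}\,|{\mathbf k}_T|+\kappa$. Dividing by $\tau$, squaring, and including the $e_q$ term, we find
$$
|\bar{\cal M}|^2\lesssim{1\over r^0}+{1\over\tau}\left[1+{{\mathbf k}_T^2\over r^-+\kappa}\right]\lesssim{1\over r^0}+{1\over r^-+\kappa}. \eqno(27)
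$$
With $\psi$ the azimuth of $r$, the phase space is
$$
d\Phi_3={dr^+dr^-d\psi\over32\pi^3}\,d\Phi_2,\qquad \int d\Phi_2\le{1\over8\pi}. \eqno(28)
$$
Integrating~(27) over the bounded range of $r^\pm$ gives~(23). In~(21) the cuts imply $z_l>x_l\gtrsim1$, so the densities are bounded and $\kappa\gtrsim{\mathbf k}_{1T}^2$. The logarithm in~(23) is then integrable in ${\mathbf k}_{1T}^2$. This proves (A).

To prove (B), note that $\tau\gtrsim{\mathbf k}_T^2$ is now bounded away from zero. Single out the first term in the square bracket of~(26). By the estimates above, the square of the rest of the amplitude has an integral that is bounded uniformly in $z$.

The square of the selected term is $r^-/(r^-+\kappa)^2$ times a bounded function. As $r^-$ and $z$ tend to zero at fixed $y=q^+/k^+$,
$$
q\to y\ell_1+k_T,\qquad \tau\to{\mathbf k}_T^2,\qquad h^-\to{2|{\mathbf k}_T|\over yk^+}\,E\cdot H,\qquad
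\sum_n|{\sf k}w_\uparrow+k^+w_\downarrow|^2\to k^+{\mathbf k}_T^2,
$$
where $E=y\ell_1/|{\mathbf k}_T|$. The colour factor $2/9$ equals $C_F$ times the Compton colour factor $1/6$. In this limit the selected term contributes
$$
{4g^2C_F\over y^2k^+}\,{r^-\over(r^-+\kappa)^2}\,|\bar{\cal M}(g^*Q^*\to\gamma Q)|^2 \eqno(29)
$$
to $|\bar{\cal M}|^2$. Isolation is automatic there, since $r$ is parallel to the beam.

For every fixed $\delta>0$,
$$
\int_0^\delta{r^-\,dr^-\over(r^-+\kappa)^2}=\ln{1\over z}+{\cal O}(1).
$$
The logarithm thus comes entirely from $r^-\to0$, and dominated convergence allows us to use~(29) for its coefficient. We insert~(28), with $|dr^+|=k^+dy$, and use the Compton flux $2yk_1^+k_2^-$. This gives the leading term of~(24). By the Cauchy--Schwarz inequality, the interference with the rest of the amplitude is ${\cal O}(\ln^{1/2}(1/z))$. At $z=0$ the rest is still square integrable, whereas (29) behaves as $1/r^-$. This proves (B).

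The coefficient in~(24) can be checked against the literature. It corresponds to the weight $(\alpha_s/2\pi)\,2C_F/y$, and $2C_F/y$ is the coefficient of the beam singularity in the quark-to-gluon kernel of\cite{14}.

Statement (B) shows that the calculation of\cite{4} cannot be repaired just by substituting Reggeized amplitudes: an extra cut or subtraction is then needed. With exact kinematics the eikonal denominator $r^-$ becomes $r^-+\kappa$. This suppresses emission with a smaller minus component than that of the parton from the last splitting, much as the kinematic constraint does in small-$x$ evolution\cite{18}. No new parameter is introduced.

The first bound in~(27) also locates the logarithm of ${\mathbf k}_{1T}^2$. As in\cite{4}, the region of small $\tau$ overlaps with gluon fusion, because the gluon density already contains the splitting $q\to g$. That region can be excluded by the gauge-invariant condition $\tau>\mu^2$. For fixed $\mu$, the right side of~(23) is then replaced by $1+{\mathbf k}_{1T}^2\ln(1+\Lambda/\kappa)$, which stays bounded in~(21) as ${\mathbf k}_{1T}\to0$.

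These results have definite limits. They concern tree-level hard matrix elements inside the convolution~(21), and do not prove factorization. When $z$ and $|{\mathbf k}_T|/p_T^\gamma$ are both of order one, the non-ladder diagrams of full QCD are represented only by eikonal terms. Gauge invariance does not fix those terms uniquely, and the position of the suppression at $r^-\sim\kappa$ belongs to our choice of them. The gluon polarization~(11), unlike the quark spinors, is a prescription and is not derived from the splitting vertex. We have not evaluated~(21) numerically, so we make no claim about the excess of $\gamma+c$ events at large $p_T^\gamma$ discussed in\cite{4}.

In summary, we have obtained gauge-invariant amplitudes for the three ${\cal O}(\alpha\alpha_s^2)$ subprocesses of\cite{4}, with exact incoming momenta, exact last-splitting quark density matrices and an off-shell massive incoming quark. They reduce to the Reggeized and collinear amplitudes in the corresponding limits. Unlike the Reggeized amplitudes, they give a finite cross section for the inclusive production of an isolated photon and a heavy quark.

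\end{document}
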